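\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1.} {\sl #2}\par\medskip}
\newcommand{\rh}[1]{\rho\vert\,\vert^{#1}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\inv}{\mathop{\rm inv}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\begin{document}

\title{On the reduction of twisted traces of $p$-adic $GL(N)$\\ to the tempered case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $F$ be a non-archimedean local field. Let $\theta$ be the involution
$g\mapsto J\,{}^tg^{-1}J^{-1}$ of $GL(N)=GL(N,F)$, where $J$ is antidiagonal with
alternating entries $\pm1$, and put $\tilde G(N)=GL(N)\rtimes\{1,\theta\}$. By a
parameter $\psi$ we mean a finite multiset of blocks $(\rho,a,b)$, where $\rho$ is a
self-dual irreducible cuspidal representation and $a,b\ge1$ are integers. The
product of Speh representations
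$$\pi(\psi)=\times_{(\rho,a,b)}\,Sp(b,St(a,\rho))$$
is irreducible (\cite{Be}, \cite{T1}) and has two extensions to $\tilde G(N)$. A block
is also written $(\rho,A,B,\zeta)$, with $A=(a+b)/2-1$, $B=|a-b|/2$ and $\zeta$ the
sign of $a-b$ (either sign if $a=b$). The parameter is {\sl elementary} if $A=B$ for
all its blocks. It has {\sl discrete diagonal restriction} if, for each $\rho$, the
sets $[B,A]=\{B,B+1,\dots,A\}$ are disjoint.

M{\oe}glin and Waldspurger \cite{MW} single out one extension of $\pi(\psi)$ and
reduce its trace on $GL(N)\theta$ to tempered traces. Their central theorem
(\cite{MW} 2.3) concerns a parameter $\psi=(\psi',(\rho,A,B,\zeta))$ with discrete
diagonal restriction and $A>B$. It says that $\pi(\psi)$ has the same twisted trace
as
\begin{multline*}
\sum_{B<C\le A}(-1)^{A-C}\langle\rh{\zeta B},\dots,\rh{-\zeta C}\rangle\rtimes
Jac^\theta_{\zeta(B+2),\dots,\zeta C}\,\pi(\psi',(\rho,A,B+2,\zeta))\\
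+(-1)^{[(A-B+1)/2]}\,\pi(\psi',(\rho,A,B+1,\zeta),(\rho,B,B,\zeta)),
\end{multline*}
where $\tau\rtimes\sigma$ stands for $\tau\times\sigma\times(\tau\circ\theta)$.
Iteration leads to elementary parameters, which a partial Aubert involution relates
to tempered ones. General parameters are reached by Jacquet modules. It follows that
the stable transfer from a classical group, once known for tempered parameters, is
known explicitly for all parameters (\cite{MW} 4.7). See \cite{Xu} for the role of
these results in the construction of Arthur packets.

We give a shorter proof of this reduction and of the transfer theorem, with the same
hypotheses and the same action of $\theta$. The comparison of that action with other
normalizations (\cite{MW}, section 5) is a separate question, which we do not treat.

The method is as follows. Instead of proving the recursion by induction, we prove
its fully expanded form, a signed sum over the involutions of the sets $[B,A]$
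(\ref{closed}). The relevant Jacquet modules of this sum vanish because the terms
cancel in pairs, and this leaves room for only one constituent. The recursion
follows by sorting the involutions according to the image of $B$. Only one sign has
to be computed (\ref{action}), and no intertwining operator is needed. In the
elementary case we build no complex: the partial involution satisfies a formal
commutation rule with Jacquet modules, and this rule determines its value
(\ref{elementary}). Both parts rest on the same vanishing criterion (\ref{detect}).

Testing an identity by the operators $Jac^\theta$ is the idea of \cite{MW}, and our
\ref{finer}, \ref{general} and section \ref{transfer} stay close to that paper. The
sum over involutions is a twisted form of Tadi\'c's determinantal formula \cite{T2},
which Lapid and M\'{\i}nguez proved with Jacquet modules \cite{LM}. For real Speh
representations, such a sum, with the same signs, is due to Arancibia, M{\oe}glin and
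Renard (\cite{AMR} 6.3). Atobe \cite{At} uses the cancellation of Jacquet modules in
pairs to prove a determinantal formula for classical groups. The untwisted formulas
are Euler characteristics of resolutions (\cite{BC}, \cite{Re}). We use none of these
formulas or resolutions.

\section{Definitions and general properties}

\subsection{Notation and results used for the linear groups\label{linear}}

Let $R$ be the sum of the Grothendieck groups of finite length representations of the
groups $GL(N)$. Normalized induction and Jacquet modules make it a commutative Hopf
algebra (\cite{Z} 1.7). For $c$ irreducible cuspidal, let $c\otimes l_c\tau$ and
$r_c\tau\otimes c$ be the parts of the coproduct of $\tau$ with first, resp.\ last,
factor $c$. The $l_c$ and $r_c$ are derivations, they take representations to
representations, and every $l_c$ commutes with every $r_{c'}$. We put
$\check\tau=\tau\circ\theta$. When $\rho$ is fixed, an index $z\in{\mathbb R}$ stands
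for $\rh z$. A {\sl line} is a set $\rh{z+{\mathbb Z}}$.

Given $\rho$ and a sign $\zeta$, we denote by
$$\delta(x,y)=\langle\rh{\zeta x},\rh{\zeta(x-1)},\dots,\rh{-\zeta y}\rangle$$
the socle of the product of the cuspidal representations in this segment, with
$\delta(x,y)=1$ if $x+y=-1$. If $\rho$ is self-dual, $\theta$ exchanges $\delta(x,y)$
and $\delta(y,x)$. Two segments are linked if their union is a segment different from
both. We use the following classical facts. They hold for either value of $\zeta$
(\cite{Z} 4.6, 6.1, 6.9, 7.1, 7.5, 8.5; for $\zeta=+$ see \cite{Ro}, \cite{Au}).

\medskip
(Z1) $R$ is the polynomial ring on the representations of segments of sign $\zeta$.
An element of positive degree killed by all the $l_c$ is zero.

(Z2) A product of representations $\delta(x_i,y_i)$, with $x_i$ non-decreasing on each
line, has an irreducible socle, of multiplicity one. This classifies the irreducible
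representations by multisets of segments. The multisets of the other subquotients
arise by repeatedly replacing two linked segments by their union and intersection.
The product attached to two linked segments has length two.

(Z3) Let $\tau,\tau'$ be irreducible. If no segment of $\tau$ is linked to a segment
of $\tau'$, then $\tau\times\tau'$ is irreducible and its multiset is the sum of the
two multisets.

(L) (\cite{KL}) A {\sl ladder} is an irreducible representation whose segments, or
rows, $\delta(x_i,y_i)$ lie on one line and satisfy $x_1<\dots<x_n$,
$y_1>\dots>y_n$. If $x$ is one of the $x_i$ and $x-1$ is not, $l_{\zeta x}$ gives the
ladder in which $x$ is replaced by $x-1$. Otherwise it gives $0$. The operators
$r_{-\zeta y}$ act in the same way on the $y_i$.

\medskip
We write $\Lambda(Y)$ for the ladder with $\{x_i\}=\{y_i\}=Y$. The Speh representation
of the block $(\rho,A,B,\zeta)$ is $\Lambda([B,A])$ (\cite{T1}).

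\subsection{Twisted induction and Jacquet modules\label{twisted}}

Let $K$ be the sum of the Grothendieck groups of the groups $\tilde G(N)$, $N\ge0$,
modulo the representations induced from $GL(N)$. The trace on $GL(N)\theta$ factors
through $K$. The two extensions of a $\theta$-invariant irreducible representation
are opposite in $K$, and a choice of one for each gives a basis. The
{\sl constituents} of an element of $K$ or $R$ are the irreducible representations
with non-zero coefficient.

Let $\tau$ and $\sigma$ be representations of $GL(k)$ and $\tilde G(N)$. Let $\theta$
act on $\tau\otimes\sigma\otimes\check\tau$ by
$v\otimes u\otimes v'\mapsto v'\otimes\sigma(\theta)u\otimes v$. Induction gives a
representation $\tau\rtimes\sigma$ of $\tilde G(N+2k)$. If the $\tau_i$ are the
composition factors of $\tau$, then $\theta$ exchanges in pairs the terms
$\tau_i\otimes\sigma\otimes\check\tau_j$ with $i\ne j$. Hence $\rtimes$ makes $K$ an
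$R$-module, and the analogue of $K$ for the Levi subgroups
$GL(k)\times GL(N)\times GL(k)$ is $R\otimes K$. Jacquet modules therefore define a
coassociative map $\mu^*:K\to R\otimes K$.

Let $c\otimes D_c\kappa$ be the part of $\mu^*\kappa$ with first factor $c$. Thus
$D_z$ is the operator $Jac^\theta_z$ of \cite{MW}. If
$\mu^*\kappa=\sum\tau\otimes\sigma$, then
$$D_{c_k}\cdots D_{c_1}\kappa=\sum(l_{c_k}\cdots l_{c_1}\tau)\,\sigma,\eqno(1)$$
the sum being restricted to the $\tau$ with cuspidal support $\{c_1,\dots,c_k\}$. In
particular $D_c$ and $D_{c'}$ commute when $c\times c'$ is irreducible. We shall use
without comment the following consequence of the definition. If $\pi$ is a
representation of $\tilde G(N)$ and
$l_{c_k}r_{\check c_k}\cdots l_{c_1}r_{\check c_1}\pi$ is zero, resp.\ irreducible,
then $D_{c_k}\cdots D_{c_1}\pi$ is zero, resp.\ one of its two extensions.

The next rule is the twisted form of a special case of Tadi\'c's formula \cite{T3}.

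\stm{Lemma}{$D_c(\tau\rtimes\sigma)=(l_c\tau+r_{\check c}\tau)\rtimes\sigma
+\tau\rtimes D_c\sigma$.}

The graded pieces in the geometric lemma (\cite{BZ} 2.12) are indexed by $3\times3$
matrices, which record how $\tau,\sigma,\check\tau$ are distributed among the three
factors of the Levi subgroup. The involution $\theta$ rotates these matrices by a
half turn, and only the fixed ones contribute in $K$. Since $c$ is cuspidal, it comes
from just one of $\tau,\check\tau,\sigma$. This leaves three fixed matrices, which
give the three terms. The corresponding Weyl elements have $\theta$-fixed
representatives, namely their Tits lifts, because $\theta$ preserves the pinning.
With these representatives the isomorphisms of the geometric lemma commute with
$\theta$: they are integrals over $\theta$-stable quotients of unipotent groups, and
an involution preserves the invariant measure.

\subsection{A vanishing criterion\label{detect}}

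A multiset $\beta$ of cuspidal representations is a {\sl prefix} of an irreducible
representation $\tau$ if $l_{c_k}\cdots l_{c_1}\tau\ne0$ for some numbering
$c_1,\dots,c_k$ of $\beta$. {\sl Suffixes} are defined in the same way with the $r_c$.
Let $\tau_\beta$ be the summand of the Jacquet module of $\tau$, for a Levi subgroup
with two factors, on which the first factor has cuspidal support $\beta$.

Fix a set $\cC$ of cuspidal representations and a real function $e$ on cuspidal
representations, extended additively to multisets. Among the prefixes of $\tau$ with
elements in $\cC$, keep those with largest $e$, and among these the ones with fewest
elements. We call them {\sl extremal}. The following lemma is known: see \cite{Ja},
\cite{Mi} when $\cC$ has one element, and the semi-cuspidal decompositions of
\cite{TW}.

\stm{Lemma}{If $\beta$ is extremal for $\tau$, then $\tau_\beta$ is irreducible and
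$\tau$ is the socle of the representation induced from $\tau_\beta$.}

Let $\alpha\otimes\tau'$ be an irreducible quotient of $\tau_\beta$, so that
$\tau\hookrightarrow\alpha\times\tau'$. Removing from $\beta$ a suffix of $\alpha$, or
adding to it a prefix of $\tau'$, gives a prefix of $\tau$. By extremality,
$$e>0\hbox{ on non-empty suffixes of }\alpha,\qquad
e\le0\hbox{ on prefixes of }\tau'\hbox{ in }\cC.\eqno(1)$$
So no non-empty suffix of $\alpha$ is a prefix of $\tau'$. The geometric lemma then
gives $(\alpha\times\tau')_\beta=\alpha\otimes\tau'$, and both assertions follow, the
second by Frobenius reciprocity.

\stm{Proposition}{Let $\kappa\in K$ satisfy $D_c\kappa=0$ for all $c\in\cC$, and let
$\pi$ be a constituent of $\kappa$. If $l_{c_k}\cdots l_{c_1}\pi\ne0$ with
$c_1,\dots,c_k\in\cC$, then all the $c_i$ are unitary. In particular, if $z\neq 0$ and
$D_z\kappa=0$, then $l_z$ kills every constituent of $\kappa$.}

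Let $e(c)$ be the real number such that $c\,\vert\,\vert^{-e(c)}$ is unitary, so that
$e(\check c)=-e(c)$. If the assertion fails, some constituent has a prefix in $\cC$
with $e\ne0$. Changing the sign of $e$ if necessary, we may assume $e>0$ on it. Choose
$\beta$ extremal among the prefixes of all the constituents together. It is not
empty.

Let $\pi$ be any constituent with prefix $\beta$, and write
$\pi_\beta=\alpha\otimes\tau'$. Since $\check\pi\simeq\pi$, the multiset $\check\beta$
is a suffix of $\pi$. So $\check\beta=\gamma+\gamma'$, with $\gamma$ a suffix of
$\alpha$ and $\gamma'$ a suffix of $\tau'$, hence of $\pi$. Then
$\check\gamma'\subset\beta$ is a prefix of $\pi$, and
$e(\check\gamma')=e(\beta)+e(\gamma)$. By (1) and maximality, $\gamma$ is empty. Thus
$\beta$ is a prefix of $\check\tau'$. It is extremal for $\check\tau'$, all of whose
prefixes are prefixes of $\pi$.

Apply the lemma to $\pi$ and then to $\check\tau'$. It shows that the part of the
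Jacquet module of $\pi$ with outer supports $\beta,\check\beta$ is irreducible and
determines $\pi$. So the constituents with prefix $\beta$ contribute distinct basis
vectors, up to sign, to the part of $\mu^*\kappa$ with first support $\beta$, and this
part is not zero. By (Z1) and \ref{twisted}(1), some $D_{c_k}\cdots D_{c_1}\kappa$
with $c_i\in\cC$ is not zero. This is a contradiction.

\subsection{The action of $\theta$ for elementary parameters\label{action}}

We write $(\rho,x,\zeta)$ for the block $(\rho,x,x,\zeta)$; its representation is
$\delta(x,x)$. The sign is omitted if $x=0$, and the block is absent if $x=-1/2$. Let
$\cE$ be the set of elementary parameters in which each pair $(\rho,x)$ with $x>0$
occurs at most once. Suppose that $(\rho,x,\zeta)$ is a block of $\psi\in\cE$ with
$x>0$, and let $\psi^-$ be obtained by replacing $x$ by $x-1$. Since $l_{\zeta x}$ and
$r_{-\zeta x}$ kill the other blocks,
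$l_{\zeta x}r_{-\zeta x}\pi(\psi)=\pi(\psi^-)$ in $R$. We fix the extension of
$\pi(\psi)$ for $\psi\in\cE$ by three rules.

\medskip
(a) If $\psi$ consists of distinct blocks $(\rho,0)$, then $\theta$ fixes the Whittaker
functional attached to a chosen additive character of $F$.

(b) $\pi(\psi,(\rho,0),(\rho,0))=\rho\rtimes\pi(\psi)$.

(c) $D_{\zeta x}\pi(\psi)=\pi(\psi^-)$ if $x$ is the smallest positive value among the
blocks on its line.

\medskip
Rules (a) and (b) settle the case where all the $x$ are zero, and (c) then applies by
induction. The order in which the lines are treated does not matter, since their
operators commute. Rule (b) remains true on all of $\cE$ by lemma \ref{twisted}.

This is the action defined in \cite{MW} 1.12. That definition starts from (a). When
the smallest block of a line is positive, it uses an embedding in
$\rh{\zeta x}\rtimes\pi(\psi^-)$, which is (c) by Frobenius reciprocity. When
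$\psi=(\psi_1,(\rho,0),(\rho,x,\zeta))$ with these two blocks the smallest, it uses an
embedding in $\delta(x,0)\rtimes\pi(\psi_1)$. This means
$D_\zeta\cdots D_{\zeta x}\pi(\psi)=\rho\rtimes\pi(\psi_1)$, as (b) and (c) require.

\stm{Lemma}{Let $(\rho,x,\zeta)$ be a block of $\psi\in\cE$ with $x\ge1$, and put
$y=x-1$.

(i) If $\psi$ has no block $(\rho,y,\pm)$, then $D_{\zeta x}\pi(\psi)=\pi(\psi^-)$.

(ii) If $\psi=(\psi',(\rho,y,\zeta),(\rho,x,\zeta))$, then
$D_{\zeta x}\pi(\psi)=\delta(y,y)\rtimes\pi(\psi')$.}

Both identities hold up to sign. Suppose that the line carries a block
$(\rho,x',\zeta')$ with $0<x'<y$, and take the smallest one. The operator
$D_{\zeta'x'}$ commutes with $D_{\zeta x}$, and with $\delta(y,y)\rtimes$ by lemma
\ref{twisted}. By (c), it reduces the question to a smaller parameter. So we assume
that there is no such block. Then (i), and (ii) for $y=0$, follow from (b) and (c).

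There remains (ii) for $y>0$. Let $u\in\{1/2,1\}$ be congruent to $x$ modulo
$\mathbb Z$, and put $E_t=D_{\zeta u}D_{\zeta(u+1)}\cdots D_{\zeta t}$. Put
$\pi_1=\pi(\psi')$ if $u=1/2$ and $\pi_1=\rho\rtimes\pi(\psi')$ if $u=1$. The
representation $\alpha=\delta(x,-u)\times\delta(y,-u)$ is irreducible by (Z3). No
block of $\psi'$ begins with an element of its support. So the part of the Jacquet
module of $\pi(\psi)$ whose outer supports are those of $\alpha,\check\alpha$ is just
$\alpha\otimes\pi_1\otimes\check\alpha$, and it contributes
$\eta\,\alpha\otimes\pi_1$ to $\mu^*\pi(\psi)$, with $\eta=\pm1$.

By \ref{twisted}(1), $E_xE_y\pi(\psi)$ and $E_yE_x\pi(\psi)$ are both positive
multiples of $\eta\pi_1$. The first equals $\pi_1$ by (b) and (c), so $\eta=1$. The
second equals $E_y^2D_{\zeta x}\pi(\psi)$. On the other hand, the operators in $E_y$
kill $\pi(\psi')$, so lemma \ref{twisted} shows that
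$E_y^2(\delta(y,y)\rtimes\pi(\psi'))$ is a non-negative multiple of $\pi_1$. The sign
in (ii) is therefore $+$.

\section{The formula in the Grothendieck group}

\subsection{A sum over involutions\label{closed}}

Let $w$ be an involution of a totally ordered set with $n$ elements, having $\ell(w)$
inversions and $t(w)$ cycles of length two. Put
$$\epsilon(w)=(-1)^{[n^2/4]+(\ell(w)+t(w))/2}.$$
The order-reversing involution $w_0$ has $\epsilon(w_0)=1$. Let $s$ be the
transposition of two consecutive elements. Put $w^*=sws$ if $sws\ne w$, and $w^*=sw$
otherwise. In the first case $\ell$ changes by $2$ and $t$ does not change. In the
second, both change by $1$ in the same direction. Hence
$$w^{**}=w,\qquad\epsilon(w^*)=-\epsilon(w).\eqno(1)$$

Consider a finite family $X=(\rho_j,X_j,\zeta_j)_j$, where $X_j$ is a finite subset of
${\mathbb Z}_{\ge0}$ or of $1/2+{\mathbb Z}_{\ge0}$, and the sets with the same $\rho$
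are disjoint. Let $w=(w_j)$ be a family of involutions of the $X_j$. The fixed points
$x$ of the $w_j$ give blocks $(\rho_j,x,\zeta_j)$, which form a parameter
$\psi_w\in\cE$. Writing $\delta_j$ for the $\delta$ attached to $\rho_j,\zeta_j$, we
put
$$I(w)=\Bigl(\times_j\times_{x<w_j(x)}\delta_j(x,w_j(x))\Bigr)\rtimes\pi(\psi_w),
\qquad\Phi(X)=\sum_w\Bigl(\prod_j\epsilon(w_j)\Bigr)I(w)\in K.$$

\stm{Lemma}{Let $x\in X_j$ with $x\ge1$, and write $\rho=\rho_j$, $\zeta=\zeta_j$.

(i) If $x-1$ lies in none of the sets attached to $\rho$, then
$D_{\zeta x}\Phi(X)=\Phi(X^-)$, where $X^-$ is obtained by replacing $x$ by $x-1$.

(ii) If $x-1\in X_j$, then $D_{\zeta x}\Phi(X)=0$.}

Apply lemma \ref{twisted} to $I(w)$. Only one factor contributes: the $\delta_j$ which
has $x$ as an argument or, if $x$ is fixed, $\pi(\psi_w)$. By lemma \ref{action},
$D_{\zeta x}I(w)$ is in every case obtained by writing $x-1$ for $x$ in the definition
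of $I(w)$, two fixed points equal to $x-1$ being read as a factor
$\delta_j(x-1,x-1)$. This gives (i). In (ii), let $s$ exchange $x-1$ and $x$. The
description just given does not change when $w_j$ is replaced by $w_j^*$. So the terms
cancel in pairs, by (1).

\medskip
A parameter $\psi$ with discrete diagonal restriction defines such a family, with
$X_j=[B_j,A_j]$. We write $\Phi(\psi)$ for the corresponding sum.

\stm{Theorem, definition}{The representation $\pi(\psi)$ occurs exactly once in
$I(w_0)$, and we give it the action of $\theta$ that it inherits. Then
$\pi(\psi)=\Phi(\psi)$ in $K$.}

We first note the following fact.

\medskip
(2) If each $\tau_j$ is an irreducible subquotient of a product of representations
$\delta_j(x,y)$ with $x,y\in X_j$, then $\times_j\tau_j$ is irreducible.

\medskip
\noindent
Indeed, multiply the factors on each line in increasing order of $B_j$, using at step
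$j$ the classification of sign $\zeta_j$. By (Z2), every segment of $\tau_j$ contains
all the exponents from $-B_j$ to $B_j$. It therefore contains every segment of the
product already formed, and (Z3) applies. It also applies between different lines.

For a permutation $v$ of $X_j$, let $S_j(v)=\times_x\delta_j(x,v(x))$, with $x$
increasing, and let $L_j(v)$ be its socle. Linked segments correspond to inversions of
$v$. By (Z2), the subquotients of $S_j(v)$ are of the form $L_j(v')$, and $L_j(w_0)$
occurs only in $S_j(w_0)$, and once. Moreover
$$v(x-1)<v(x)\quad\Longrightarrow\quad l_{\zeta_jx}L_j(v)\ne0.\eqno(3)$$
To see this, note that the segment of index $x$ then contains the one of index $x-1$,
so the two factors can be exchanged. Its first element
$\rho_j\vert\,\vert^{\zeta_jx}$ is linked to none of the segments of index at most
$x-2$, so it can be moved to the front. Frobenius reciprocity gives (3).

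The class of $I(w)$ in $R$ is $\times_jS_j(w_j)$. By (2), its irreducible subquotients
are products $\times_jL_j(v_j)$. By (3) and (L), such a product is killed by all the
$l_{\zeta_jx}$ with $B_j<x\le A_j$ if and only if every $v_j$ is $w_0$, and it is then
$\pi(\psi)$. So $\pi(\psi)$ occurs once in $I(w_0)$ and in no other $I(w)$. Finally,
part (ii) of the lemma and proposition \ref{detect} show that every constituent of
$\Phi(\psi)$ is killed by these operators. This proves the theorem.

\medskip
Let $(\rho,A,B,\zeta)$ be a block with $A>B$, and let $\psi_-$ be obtained by replacing
it by $(\rho,A-1,B+1,\zeta)$; empty blocks are omitted. By (Z2) and (2), there is an
embedding
$$\pi(\psi)\hookrightarrow\delta(B,A)\rtimes\pi(\psi_-).\eqno(4)$$
In \cite{MW} 1.12 the action of $\theta$ is defined by iterating (4) until the
parameter is elementary. Whatever the order of the steps, this embeds $\pi(\psi)$ in a
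representation of class $I(w_0)$. So that action is ours.

\stm{Remark}{The action does not depend on the sign given to a block with $B=0$.}

Let $\pi_\zeta=\pi(\psi',(\rho,A,0,\zeta))$ with $A\ge1$. By induction,
$\pi'=\pi(\psi',(\rho,A-2,0,\zeta))$ does not depend on $\zeta$. Put
$V=(D_{A-1}\cdots D_1)(D_{1-A}\cdots D_{-1})D_0$. By (L) and (Z3),
$V\pi_\zeta=\eta_\zeta\,\rh A\rtimes\pi'$ with $\eta_\zeta=\pm1$, so
$D_{-\zeta A}V\pi_\zeta=\eta_\zeta\pi'$. But
$D_{-\zeta A}V=(D_{\zeta(A-1)}\cdots D_\zeta)(D_{-\zeta A}\cdots D_0)$ takes
$\pi_\zeta$ to $\pi'$, by (4) and part (i) of the lemma. Hence $V\pi_+=V\pi_-\ne0$.

\subsection{The recursion, for discrete diagonal restriction\label{recursion}}

Let $\psi=(\psi',(\rho,A,B,\zeta))$ have discrete diagonal restriction, with $A>B$, and
put $n=A-B+1$. For $B<C\le A$ put
$$\pi_C=D_{\zeta C}\cdots D_{\zeta(B+2)}\,\pi(\psi',(\rho,A,B+2,\zeta)),$$
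no operator being applied if $C=B+1$. By (L) and \ref{closed}(2), this Jacquet module
is an extension of the irreducible representation
$\Lambda([B+1,A]\setminus\{C\})\times\pi(\psi')$. In the full Grothendieck group of
$\tilde G(N)$, put
$$\tilde\pi(\psi)=\sum_{B<C\le A}(-1)^{A-C}\delta(B,C)\rtimes\pi_C
+(-1)^{[n/2]}\pi(\psi',(\rho,A,B+1,\zeta),(\rho,B,B,\zeta)).$$

\stm{Theorem}{(i) We have $\tilde\pi(\psi)=\pi(\psi)$ in $K$. Hence
$\tr\tilde\pi(\psi)(g\theta)=\tr\pi(\psi)(g\theta)$ for every regular semisimple
element $g\theta$.

(ii) Among the irreducible representations of $\tilde G(N)$ that stay irreducible on
$GL(N)$, only $\pi(\psi)$ occurs in $\tilde\pi(\psi)$, and its coefficient is $1$.}

We prove (i) here and (ii) in the next paragraph. Sort the terms of $\Phi(\psi)$
according to $C=w(B)$, where $w$ now denotes the involution of $[B,A]$. Let $w'$ be
its restriction to the complement of $\{B,C\}$.

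If $C=B$, then $\epsilon(w)=(-1)^{[n/2]}\epsilon(w')$, because
$[n^2/4]-[(n-1)^2/4]=[n/2]$. By theorem \ref{closed}, these terms add up to the last
term of $\tilde\pi(\psi)$.

If $C>B$, then $\ell(w)=\ell(w')+2(C-B)-1$ and $t(w)=t(w')+1$. Since
$[n^2/4]-[(n-2)^2/4]=A-B$, we get $\epsilon(w)=(-1)^{A-C}\epsilon(w')$. These terms add
up to $(-1)^{A-C}\delta(B,C)\rtimes\Phi(X_C)$, where $X_C$ is the family of $\psi$ with
$[B,A]$ replaced by $[B+1,A]\setminus\{C\}$. This set is obtained from $[B+2,A]$ by
lowering $B+2,\dots,C$ in turn. So $\Phi(X_C)=\pi_C$, by the theorem and lemma (i) of
\ref{closed}. This proves (i).

\subsection{Proof of (ii)\label{finer}}

This refinement is part of the statement in \cite{MW}, but it is not needed for traces
or for the transfer. Let $a_+,a_-$ be the coefficients in $\tilde\pi(\psi)$ of the two
extensions of a $\theta$-invariant irreducible representation. Part (i) gives
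$a_+-a_-$, and $a_++a_-$ is read on the restriction to $GL(N)$. This restriction is
$U\times\pi(\psi')$, where
$$U=\sum_{B<C\le A}(-1)^{A-C}\sigma^C_{B+1,A}+(-1)^{[n/2]}\tau_{B+1,A},$$
$$\sigma^C_{p,q}=\delta(B,C)\times\Lambda([p,q]\setminus\{C\})\times\delta(C,B),
\qquad\tau_{p,q}=\delta(B,B)\times\Lambda([p,q]).$$
The constituents of $U$ are of the form $L(v)$, in the notation of \ref{closed}.
Multiplication by $\pi(\psi')$ keeps them irreducible and distinct. So we need the
coefficient in $U$ of each $\theta$-invariant $L(v)$, that is, for $v$ an involution.

Let $B+2\le x\le A$. By (L), $l_{\zeta x}r_{-\zeta x}$ kills all the terms of $U$
except those with $C=x$ and $C=x-1$, and these two cancel. The squares of $l_{\zeta x}$
and $r_{-\zeta x}$ kill every $S(v)$. By lemma \ref{detect} and its image under
$\theta$, $l_{\zeta x}r_{-\zeta x}L(v)$ is therefore either zero, or irreducible and
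determines $v$. Hence $l_{\zeta x}r_{-\zeta x}$ kills every constituent of $U$. For a
$\theta$-invariant constituent, proposition \ref{detect} applied to an extension of
$L(v)$ gives $l_{\zeta x}L(v)=0$. So $v$ decreases on $[B+1,A]$, by \ref{closed}(3).
Only two involutions do so, and they give $L(w_0)$ and $\tau_{B+1,A}$.

The first occurs at most once in the term $C=A$ and in no other term. Since
$a_+-a_-=1$, we get $(a_+,a_-)=(1,0)$. For the second we prove, for $B<p\le C\le q$:

\medskip
(1) $\tau_{p,q}$ occurs at most once in $\sigma^C_{p,q}$, and only if
$q-C=[(q-p)/2]$.

\medskip
\noindent
For $p=q$ this is (Z2). For $p<q$, apply $l_{\zeta p},l_{\zeta(p-1)},\dots,
l_{-\zeta q}$ and then $r_{-\zeta p},\dots,r_{\zeta q}$. The image of $\tau_{p,q}$
contains $\tau_{p+1,q-1}$. In $\sigma^C_{p,q}$, each of the exponents $\mp\zeta q$
occurs once, at the far end of a segment, and that segment must be removed entirely.
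By (L), the image is $0$ if $C=p$, it is $\sigma^C_{p+1,q-1}$ if $p<C<q$, and it is
$\Lambda(\{B\}\cup[p+1,q-1])$ if $C=q$. This last ladder equals $\tau_{p+1,q-1}$ only
if $q=p+1$. Assertion (1) follows by induction.

Thus $\tau_{B+1,A}$ can occur in the sum over $C$ only once, for $A-C=[n/2]-1$, and
then with the sign opposite to that of the last term. So $|a_++a_-|\le1$. Since
$a_+=a_-$ by (i), both are zero.

\subsection{Arbitrary parameters\label{general}}

Let $\psi$ be any parameter. On each line, number the blocks
$(\rho,A_i,B_i,\zeta_i)$ so that $A_i$ is non-decreasing; the order of \cite{MW} 2.4 is
of this kind. A parameter $\tilde\psi$ {\sl dominates} $\psi$ if its blocks are
$(\rho,A_i+T_i,B_i+T_i,\zeta_i)$, with integers $T_i\ge0$ such that
$A_i+T_i<B_{i+1}+T_{i+1}$. Put
$$D_{i,T}=D_{\zeta_i(A_i+T)}\cdots D_{\zeta_i(B_i+T)}.$$
Let $D_{\tilde\psi,\psi}$ be the operator that applies $D_{i,T_i},\dots,D_{i,1}$ in
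this order, first for $i=1$, then for $i=2$, and so on, on every line.

\stm{Proposition, definition}{$D_{\tilde\psi,\psi}\,\pi(\tilde\psi)$ is an extension of
$\pi(\psi)$ that does not depend on $\tilde\psi$. It defines the action of $\theta$ on
$\pi(\psi)$.}

We first compute in $R$. When $D_{i,T}$ is applied, the earlier blocks are in their
final position and the later ones have not moved. The later ones are killed by all the
$l_{\zeta_iz}$ with $z\in[B_i+T,A_i+T]$. The earlier ones do not contain the exponents
$\pm(A_i+T)$. So the last of these operators must act on block $i$, and by (L) all the
preceding ones must then do so too. The same holds on the right. The effect is to
lower block $i$ by one, which proves the first assertion.

Suppose that $\tilde\psi_1$ dominates $\psi$ and is obtained from $\tilde\psi$ by
increasing one $T_i$ by $1$. The exponents in the extra operator $D_{i,T_i+1}$ differ
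by at least $2$ from those used for the earlier blocks, so it may be applied first. It
takes $\pi(\tilde\psi_1)$ to $\pi(\tilde\psi)$, by the theorem and lemma (i) of
\ref{closed}. Any two dominating parameters can be raised to a common one by such
steps, beginning with the last block. This proves the independence.

\section{The elementary case\label{elementary}}

\subsection{The partial involution\label{involution}}

Fix $\rho$ and a half-integer $t\ge-1/2$, and let $\cC=\{\rh z;\ z\in[-t,t]\}$. For
$\kappa\in K$, let $\sum\tau\otimes\sigma$ be the part of $\mu^*\kappa$ in which $\tau$
has cuspidal support in $\cC$. With $S$ the antipode of $R$, put
$$\inv\kappa=\inv_{\rho,t}\kappa=\sum S(\tau)\rtimes\sigma.$$
The antipode is the sum, over the standard Levi subgroups with $k$ factors, of $(-1)^k$
times Jacquet restriction followed by induction. So $\inv$ is Aubert's alternating
sum, restricted to outer factors supported in $\cC$. It is the twisted counterpart of
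the operator $inv_{\rho,\le2t+1}$ of \cite{MW} 4.6. The next rule is modelled on
\cite{Au} 1.7.

\stm{Lemma}{For $c\in\cC$, we have $D_c\circ\inv=-\inv\circ D_{\check c}$.}

The antipode reverses the coproduct and $S(c)=-c$, so $l_cS=-Sr_c$ and
$r_{\check c}S=-Sl_{\check c}$. By lemma \ref{twisted},
$$D_c\inv\kappa=-\sum S(r_c\tau)\rtimes\sigma-\sum S(l_{\check c}\tau)\rtimes\sigma
+\sum S(\tau)\rtimes D_c\sigma.$$
By coassociativity, $\sum r_c\tau\otimes\sigma=\sum\tau\otimes D_c\sigma$, so the
first and last terms cancel. For the same reason, the middle term is
$-\inv D_{\check c}\kappa$.

\subsection{A convexity lemma\label{convex}}

Given a cuspidal support, let $m(z)$ be the multiplicity of $\rh z$ in it. The
following is a case of the ``jump'' inequality of crystal theory (\cite{LV}, section
6); we give a direct proof.

\stm{Lemma}{Let $P\ne0$ be an element of $R$ whose constituents all have the same
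cuspidal support. If $l_zP=r_zP=0$, then $2m(z)\le m(z-1)+m(z+1)$.}

Grade $R$ by the weight $2m(z)-m(z-1)-m(z+1)$. By (Z1), $R=R'[c]$, where $c=\rh z$ and
$R'$ is the polynomial ring on the other decreasing segments. Among these, the
segments that begin or end with $z$ have weight $1$. Removing $z$ takes them
bijectively to the segments of weight $-1$, and all the others have weight $0$. So
$l_z-r_z$ is the lowering operator of an action of $\mathfrak{sl}_2$ on the span of
these generators, and hence of a locally finite action on $R'\otimes{\mathbb C}$. It
is therefore injective in positive weight.

Write $P=\sum P_ic^i$ with $P_i\in R'$. The hypothesis reads
$l_zP_i=r_zP_i=-(i+1)P_{i+1}$. Hence $P_0\ne0$ and $(l_z-r_z)P_0=0$. So the weight of
$P_0$, which is that of $P$, is not positive.

\stm{Corollary}{Let $x>0$ be a half-integer, and let $\kappa\in K$ be such that all its
constituents satisfy $m(x)>m(x+1)$. If $D_z\kappa=0$ for all $z\in[-x,x]$, then
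$\kappa=0$.}

Let $\pi$ be a constituent. Choose $P=l_0^ar_0^b\pi\ne0$ with $a+b$ maximal. Then
$l_zP=r_zP=0$ for all $z\in[-x,x]$: for $z=0$ by maximality, and for $z\ne0$ by
proposition \ref{detect} and the $\theta$-invariance of $\pi$. Adding the inequalities
of the lemma for these $z$ gives $m(x)+m(-x)\le m(x+1)+m(-x-1)$. These four numbers
are the same for $P$ and for $\pi$, and $m$ is even. This contradicts the hypothesis.

\subsection{The image of $\pi(\psi)$\label{image}}

Let $\psi\in\cE$. Call a block {\sl small} if its support lies in $\cC$, that is, if it
is $(\rho,x,\zeta)$ with $t-x\in{\mathbb Z}_{\ge0}$. Let $\psi^\sharp$ be obtained by
changing $\zeta$ into $-\zeta$ in the small blocks. Let $j$ be the sum of the numbers
$2x+1$ over these blocks, and put $\beta(\psi,\rho,t)=(-1)^{[j/2]}$.

\stm{Theorem}{$\inv_{\rho,t}\pi(\psi)=\beta(\psi,\rho,t)\,\pi(\psi^\sharp)$.}

We argue by induction on $j$. If $j\le1$, every $l_cr_{\check c}$ with $c\in\cC$ kills
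$\pi(\psi)$, and both sides equal $\pi(\psi)$. Let $j\ge2$, and let $\kappa$ be the
difference of the two sides. Its constituents have the cuspidal support of
$\pi(\psi)$.

Let $(\rho,x,\zeta)$ be the small block with least $x>0$, and put $x=0$ if there is
none. Let $k$ be the multiplicity of $(\rho,0)$ in $\psi$. For $z\in[-x,x]$, the rules
of \ref{action} and lemma \ref{twisted} give
$$D_z\pi(\psi)=\begin{cases}
\pi(\psi^-)&\hbox{if }z=\zeta x\ne0,\\
2[k/2]\,\pi(\psi-2(\rho,0))&\hbox{if }z=0\hbox{ and }k\ge2,\\
0&\hbox{otherwise.}\end{cases}$$
The same formulas, with $\sharp$ added, give $D_{-z}\pi(\psi^\sharp)$. In each non-zero
case $j$ drops by $2$, so $\beta$ changes sign. By lemma \ref{involution} and the
induction hypothesis, $D_z\kappa=0$ for all $z\in[-x,x]$.

If $x>0$, then $m(x)=m(x+1)+1$, and $\kappa=0$ by corollary \ref{convex}. If $x=0$,
each term of $\inv\pi(\psi)$ removes some factors $\rho$ from $\pi(\psi)$ and puts them
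back, so $\kappa$ is a multiple of $\pi(\psi)$. Here $k=j\ge2$, so $D_0\pi(\psi)\ne0$,
and again $\kappa=0$.

\medskip
The sign $\beta$ is the product written in \cite{MW} 3.2; for blocks of even dimension
$ab$, the non-integral exponent printed there is to be read $ab/2$.

Now let $\psi$ be elementary with discrete diagonal restriction. Let $\psi\circ\Delta$
be the tempered parameter obtained by making all its signs $+$. For $x>0$ put
$$\iota_{\rho,x}=\beta(\psi,\rho,x)\,\beta(\psi,\rho,x-1)\,
\inv_{\rho,x-1}\circ\inv_{\rho,x}.$$
The numbers $\beta$ do not depend on the signs of the blocks. By the theorem,
$\iota_{\rho,x}$ changes the sign of the block $(\rho,x)$ and of no other. Hence, for
any order of the factors,
$$\pi(\psi)=\Bigl(\prod_{(\rho,x,-)\in\psi,\ x>0}\iota_{\rho,x}\Bigr)
\pi(\psi\circ\Delta).\eqno(1)$$
Together, \ref{general}, \ref{recursion} and (1) express the twisted trace of every
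$\pi(\psi)$ in terms of tempered ones, by induction and Jacquet modules. No hypothesis
has been used.

\section{Transfer\label{transfer}}

\subsection{The groups, and compatibility of the transfer\label{groups}}

Here $F$ is $p$-adic. Let $H_N$ be the split group $SO(N+1,F)$ if $N$ is even, and
$Sp(N-1,F)$ if $N$ is odd. Strongly regular elements $\tilde g\in GL(N)\theta$ and
$h\in H_N$ correspond if $\tilde g^2$ and $h$ have the same eigenvalues, apart from one
eigenvalue $1$. This is a bijection of stable classes. We say that $\kappa\in K$ is a
{\sl transfer} of a virtual representation $\kappa^H$ of $H_N$ if their characters
agree at corresponding elements. Both are then stable, and $\kappa$ determines
$\kappa^H$. For the groups $H_N$, the operations $\rtimes$ and $\mu^*$ are defined by
the Levi subgroups $GL(k)\times H_{N-2k}$, and $D_c$ and $\inv$ by the same formulas as
before.

\stm{Lemma}{Let $\kappa$ be a transfer of $\kappa^H$, and let $\tau$ be an irreducible
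representation of $GL(k)$. Then $\tau\rtimes\kappa$ is a transfer of
$\tau\rtimes\kappa^H$, and the coefficient of $\tau$ in $\mu^*\kappa$ is a transfer of
its coefficient in $\mu^*\kappa^H$. Hence transfer commutes with the $D_c$ and the
$\inv_{\rho,t}$.}

This is standard, and we recall the argument (compare \cite{MW} 4.2). Let $N$ refer to
the larger group. Match $\tilde m=(g_1,g_0,g_1')\theta$ with $(h_1,h_0)$ when $h_1$ is
conjugate to $g_1\theta(g_1')$ and $h_0$ corresponds to $g_0\theta$. The character of
$\tau\otimes\sigma\otimes\check\tau$ at $\tilde m$ is
$\tr\tau(h_1)\tr\sigma(g_0\theta)$. At matching elements, both moduli $\delta_P$ equal
$|\det h_1|^{N-k}$. The determinants $d_P$ of $1-{\rm Ad}$ on the Lie algebras of the
unipotent radicals are also equal. Both are
$$\prod_{i,\nu}(1-\lambda_i\nu)\prod_{i<i'}(1-\lambda_i\lambda_{i'})
\prod_i(1-(-1)^N\lambda_i),$$
where the $\lambda_i$ are the eigenvalues of $h_1$ and the $\nu$ those of
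$g_0\theta(g_0)$.

We use two character formulas, whose twisted versions are in \cite{HL}. By van Dijk's
\cite{vD}, an induced character at a regular element is the sum, over the conjugates
of $P$ that the element normalizes, of the inducing character multiplied by
$\delta_P^{1/2}|d_P|^{-1}$. On both sides these conjugates are indexed by the
Galois-stable sets of $k$ eigenvalues that are disjoint from their inverses, and the
terms agree.

By Casselman's \cite{Ca}, the character of the Jacquet module is $\delta_P^{-1/2}$
times that of the representation at the matching elements $(s,1,s^{-1})\tilde m$ and
$(s^2h_1,h_0)$, for $s\in F^\times$ small. So the characters of the two Jacquet modules
agree there. As functions of $s$, they are finite linear combinations of characters of
$F^\times$, so they agree at $s=1$. The linear independence of the characters of
$GL(k)$ then separates the $\tau$.

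\subsection{The representations of $H_N$ and the proof of the transfer}

Fix a set of self-dual cuspidal representations. Let $\Psi$ be the set of parameters,
of any dimension $N$, whose $\rho$ lie in this set, whose determinant is trivial, and
whose blocks are all symplectic ($N$ even) or all orthogonal ($N$ odd). We make the
hypothesis of \cite{MW} 4.4.

\stm{Hypothesis}{For every tempered $\phi\in\Psi$, the representation $\pi(\phi)$ is a
transfer of a virtual representation $\pi^H(\phi)$.}

For $\psi\in\Psi$, the virtual representation $\pi^H(\psi)$ of \cite{MW} 4.6 is built
in three steps. If $\psi$ is elementary with discrete diagonal restriction, it is given
by \ref{image}(1) with $\pi^H$ in place of $\pi$. If $\psi$ has discrete diagonal
restriction and a block with $A>B$, it is given by the formula defining
$\tilde\pi(\psi)$ in \ref{recursion}, again with $\pi^H$ in place of $\pi$; this is a
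recursion on $\sum(A-B)$. In general,
$\pi^H(\psi)=D_{\tilde\psi,\psi}\,\pi^H(\tilde\psi)$ with $\tilde\psi$ dominating
$\psi$. The auxiliary parameters lie in $\Psi$, since their blocks stay on the same
lines and the total multiplicity of each $\rho$ changes by an even number.

\stm{Theorem}{For every $\psi\in\Psi$, the representations $\pi(\psi)$ and
$\pi^H(\psi)$ are stable, and $\pi(\psi)$ is a transfer of $\pi^H(\psi)$.}

By \ref{image}(1), \ref{recursion}(i) and \ref{general}, $\pi(\psi)$ is obtained from
the tempered representations $\pi(\phi)$ by the same operations that produce
$\pi^H(\psi)$ from the $\pi^H(\phi)$. These operations preserve transfer, by lemma
\ref{groups}. This proves the theorem. It also shows that $\pi^H(\psi)$ does not depend
on the order of the operators $\iota_{\rho,x}$, on the blocks chosen in the recursion,
or on $\tilde\psi$.

\end{document}
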